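# Exact periodic orbit quantization of baker's maps by harmonic inversion with diffractive orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The periodic orbit signal of a baker's map is completed by finitely many diffractive orbits per period. The resulting trace formula is exact for all periods, all dimensions $N$ and arbitrary strip widths. With diffraction restricted to $O(\log^2N\,\log(N/\delta))$ explicit channels, harmonic inversion of $2N$ signal points is proved to give every quantum eigenvalue to within $\delta$.

---

Harmonic inversion [1] extracts eigenvalues from a finite part of a periodic orbit sum, even when the full sum diverges [2]. Weibert, Main and Wunner [3] carried the method over to quantum maps and tested it on the baker's map for $N=6$ and $N=12$. For $N=6$ they recovered the semiclassical eigenvalues of Eckhardt and Haake [4]. Some of their eigenvalues missed the unit circle by about $10^{-1}$, and they suggested the discontinuities of the map as the cause. Longer orbits do not remove this error. Numerically, the largest semiclassical eigenvalue lies at a distance of order $N^{-1/2}$ from the circle [5,6], far more than the mean level spacing $2\pi/N$. Moreover, the quantum traces contain terms of order $\log N$ that are absent from Gutzwiller's formula [7,8]. Poisson summation represents the traces exactly [8,9], but it needs infinitely many oscillatory integrals for each period. The rigorous theory of smooth Anosov maps [10] does not cover discontinuities.

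In this Letter we remove the semiclassical error for baker's maps with any number of strips. We first show that the difference between the quantum trace and Gutzwiller's sum is exactly a finite sum over orbits diffracted at corners. We then replace the diffraction integrals by polylogarithmically many channels, and prove that inversion of the resulting signal locates all $N$ eigenvalues to any prescribed accuracy. The idea of diffractive rays is Keller's [11], and Vattay, Wirzba and Rosenqvist [12] introduced them into the trace formula for billiards. The transfer operator that we use for the classical orbits is that of Dittes, Doron and Smilansky [5]. To our knowledge, the exact formula and the error bound are new.

We first fix the notation. Divide $[0,1]$ into $s\ge2$ intervals with lengths $\ell_e$ and left endpoints $\xi_e$, $e=1,\dots,s$, and put $\gamma_e(x)=\xi_e+\ell_e x$. The baker's map sends $(q,p)=(\gamma_e(x),p)$ to $(x,\gamma_e(p))$. If all $N_e=N\ell_e$ are integers, its quantization [13,14] is

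$$
U=F_N^{-1}\,\mathrm{diag}(F_{N_1},\dots,F_{N_s}),\qquad 
(F_N)_{jm}=N^{-1/2}e^{-2\pi i(j+\frac12)(m+\frac12)/N},
\tag{1}
$$

with $0\le j,m<N$. We denote the eigenvalues of $U$ by $u_1,\dots,u_N$. Unless stated otherwise, the positive constants $c$, $C$ and those in $O(\cdot)$ depend only on the widths $\ell_e$.

A periodic orbit of length $n$ is given by a word $(e_t)$, $t\in\mathbb Z/n$, and its points satisfy $q_t=\gamma_{e_t}(q_{t+1})$. Gutzwiller's sum is

$$
G_n=\sum_{(e_t)}\frac{\Lambda^{-1/2}}{1-\Lambda^{-1}}\,e^{2\pi iNS},\qquad 
\Lambda=\prod_t\ell_{e_t}^{-1},\qquad S=\sum_t\xi_{e_t}q_{t+1}.
\tag{2}
$$

For two equal strips, $S$ differs from the action used in Ref. [3] by a multiple of $1/2$. Since $N$ is then even, $G_n$ is the signal $i\mathcal A_n$ of that paper.

The additional orbits are obtained by letting a trajectory that hits a vertical edge of its strip reappear on a horizontal edge of the image strip. A *diffractive orbit* of length $n$ consists of a word $(e_t)$, a nonempty set $D\subset\mathbb Z/n$ of diffraction times, and a corner $(b_t,a_t)\in\{0,1\}^2$ for each $t\in D$. Its points are determined by

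$$
\begin{aligned}
q_t&=\gamma_{e_t}(q_{t+1}), & p_{t+1}&=\gamma_{e_t}(p_t) &&(t\notin D),\\
q_t&=\gamma_{e_t}(b_t), & p_{t+1}&=\gamma_{e_t}(a_t) &&(t\in D).
\end{aligned}
\tag{3}
$$

As in Eq. (2), cyclic shifts are counted separately, so there are $(5s)^n-s^n$ such orbits. The stability $\Lambda$ is defined as before, and the action is

$$
S=\sum_t\xi_{e_t}q_{t+1}+\sum_{t\in D}a_t\ell_{e_t}q_{t+1}.
\tag{4}
$$

None of these data depends on $N$.

For $t\in D$, let $t^+$ be the next diffraction time, with $t^+=t+n$ if there is only one, and put $g_t=\ell_{e_{t+1}}\cdots\ell_{e_{t^+}}$. Let

$$
\omega_e(w)=1+e^{2\pi iN_ew},\qquad \eta=\frac{\ell_{\min}}{8N},
$$

and set $\varsigma_e=-1$ for $e<s$ and $\varsigma_s=+1$. With $\zeta_t=\varsigma_{e_{t+1}}\eta+iy_t$, the amplitude of the orbit is

$$
B=\Lambda^{-1/2}\int_{\mathbb R^D}\prod_{t\in D}
\frac{-\,e^{2\pi iN_{e_t}p_t\zeta_t}\,dy_t}
{2\,\omega_{e_t}(\zeta_t)\,\sin\pi(q_{t+1}+g_t\zeta_{t^+}-\zeta_t)} .
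\tag{5}
$$

The lines of integration are almost imaginary, so the integrand has no rapidly oscillating factor.

**Theorem 1.** *For every admissible $N$ and every $n\ge1$,*

$$
\operatorname{Tr}U^n=G_n+\sum_{\text{diffractive orbits of length }n}B\,e^{2\pi iNS}.
\tag{6}
$$

*The integrals (5) converge absolutely, and $|B|\le\Lambda^{-1/2}(C\log N)^{|D|}$. If a fixed orbit has $0<p_t<1$ and $0<q_{t+1}<1$ for all $t\in D$, then*

$$
B=\Lambda^{-1/2}\prod_{t\in D}\frac{-1}{4N_{e_t}\sin\pi p_t\,\sin\pi q_{t+1}}\;\bigl(1+O(N^{-1})\bigr),
\tag{7}
$$

*where the error constant depends on the orbit.*

The right-hand side of Eq. (6) therefore has exactly the form $\sum_k u_k^n$ assumed in harmonic inversion. Equation (7) identifies the diffraction coefficient of a corner.

The proof starts from the observation that $U$ is a transfer operator combined with interpolation. Let $\mathcal P_N$ be the span of the functions $e^{2\pi i(j+1/2)q}$, $0\le j<N$. We identify $f\in\mathcal P_N$ with the vector $N^{-1/2}f((m+\frac12)/N)$, so that $F_N$ returns the Fourier coefficients of $f$. Let $I_eh\in\mathcal P_{N_e}$ interpolate a function $h$ at the points $x_m=(m+\frac12)/N_e$, $0\le m<N_e$. The grid points of strip $e$ are the $\gamma_e(x_m)$. Hence the block $F_{N_e}$ in Eq. (1) returns the coefficients of $\sqrt{\ell_e}\,I_e[f\circ\gamma_e]$, shifted in frequency by $N\xi_e$:

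$$
(Uf)(q)=\sum_e\sqrt{\ell_e}\,e^{2\pi iN\xi_eq}\,I_e[f\circ\gamma_e](q).
\tag{8}
$$

We shall see that omitting $I_e$ gives Gutzwiller's sum, and that the interpolation error gives the diffractive orbits.

To make this precise we need suitable complex domains. For $0\le\theta<1$ and $H\ge1$ put

$$
r(y)=\eta\,(1+N|y|)^\theta,\qquad \lambda=\ell_{\max}^{-(1-\theta)/2}.
$$

Two choices of parameters will be used:

- (A) $\theta=0$, with $H$ arbitrary;
- (B) $\theta=1-1/\log_2(2N)$, with $H=1$.

In both cases $r\le\ell_{\min}/4$ for $|y|\le H$, the Lipschitz constant of $r$ is at most $1/16$, and $\ell_e\,r(y/\ell_e)\le\lambda^{-2}r(y)$. For $\sigma=1,\dots,s$ define

$$
\begin{aligned}
\Omega&=\{x+iy:\ -\lambda r(y)<x<1+\lambda r(y),\ |y|<H/\sqrt{\ell_{\max}}\},\qquad \Omega_\sigma=\gamma_\sigma(\Omega),\\
\Gamma_\sigma&=\partial\{x+iy:\ 0<x-\varsigma_\sigma r(y)<1,\ |y|<H\},
\end{aligned}
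$$

with $\Gamma_\sigma$ positively oriented. The last property of $r$ gives

$$
\Omega_\sigma\subset\{x+iy:\ \xi_\sigma-r(y)/\lambda<x<\xi_\sigma+\ell_\sigma+r(y)/\lambda,\ |y|<H\sqrt{\ell_{\max}}\}.
$$

It follows that $\Omega_\sigma$ lies inside $\Gamma_\sigma$, with a horizontal gap of at least $(1-1/\lambda)r(y)$. This is immediate on the side towards which the contour is displaced. On the other side the gap is at least $\ell_{\min}-2r\ge2r$. The interior of $\Gamma_\sigma$ has width one, so the translates $\Omega_\sigma+j$, $j\in\mathbb Z\setminus\{0\}$, lie outside $\Gamma_\sigma$ with the same lower bound on the gap. Finally, $\Gamma_\sigma$ and its interior lie in $\Omega$, with a horizontal gap of at least $(\lambda-1)r(y)$.

Let $\phi(q)=2\pi N\max(0,-\operatorname{Im}q)$. Let $\mathcal H$ be the Hilbert space of tuples $f=(f_1,\dots,f_s)$, with $f_\sigma$ holomorphic in $\Omega_\sigma$ and

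$$
\|f\|^2=\sum_\sigma\int_{\Omega_\sigma}|f_\sigma|^2e^{-2\phi}\,dx\,dy<\infty .
$$

On $\mathcal H$ we define

$$
\begin{aligned}
(Tf)_\sigma(q)&=\sum_e\sqrt{\ell_e}\,e^{2\pi iN\xi_eq}f_e(\gamma_eq),\\
(\hat Uf)_\sigma(q)&=\sum_e\sqrt{\ell_e}\,e^{2\pi iN\xi_eq}I_e[f_e\circ\gamma_e](q).
\end{aligned}
\tag{9}
$$

We have $\hat U=\iota V$. Here $V:\mathcal H\to\mathcal P_N$ is given by the second formula, and $\iota:\mathcal P_N\to\mathcal H$ restricts a function to each $\Omega_\sigma$. Equation (8) says that $V\iota=U$, so $\operatorname{Tr}\hat U^n=\operatorname{Tr}U^n$.

The traces of $T$ follow from Ruelle's argument [15]. Since $\gamma_e(\Omega_\sigma)$ is relatively compact in $\Omega_e$, Cauchy's formula writes each block of $T$ as a contour integral of rank-one operators. Thus $T$ is of trace class. Each word contributes to the diagonal of $T^n$ an operator $f\mapsto W\cdot f\circ\gamma$, where $\gamma$ is affine with slope $\Lambda^{-1}$ and fixed point $q_0$, and $W(q_0)=\Lambda^{-1/2}e^{2\pi iNS}$. Its trace is

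$$
\frac1{2\pi i}\oint\frac{W(w)\,dw}{w-\gamma w}=\frac{W(q_0)}{1-\Lambda^{-1}} .
$$

Hence $\operatorname{Tr}T^n=G_n$.

For the difference $\hat U-T$ we use the trigonometric form of Hermite's remainder formula [16]. The zeros of $\omega_e$ inside $\Gamma_\sigma$ are exactly the nodes $x_m$, and

$$
I_eh(q)=\sum_m h(x_m)\,\frac{\pi\,\omega_e(q)}{\omega_e'(x_m)\sin\pi(q-x_m)} .
$$

Indeed, the fraction belongs to $\mathcal P_{N_e}$, equals one at $x_m$ and vanishes at the other nodes. For $h$ holomorphic in $\Omega$ and $q\in\Omega_\sigma$, the residue theorem now gives

$$
I_eh(q)-h(q)=\oint_{\Gamma_\sigma}k_e(q,w)\,h(w)\,dw,\qquad 
k_e(q,w)=\frac{\omega_e(q)}{2i\,\omega_e(w)\sin\pi(q-w)} .
\tag{10}
$$

Therefore

$$
\hat U=T+\Delta,\qquad \Delta=\sum_{\sigma,e}\oint_{\Gamma_\sigma}\Phi_{\sigma e}(w)\,dw .
\tag{11}
$$

Here $\Phi_{\sigma e}(w)$ is the rank-one operator whose only nonzero output component is

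$$
(\Phi_{\sigma e}(w)f)_\sigma(q)=\sqrt{\ell_e}\,e^{2\pi iN\xi_eq}\,k_e(q,w)\,f_e(\gamma_ew).
$$

We now make choice (A) and expand $\operatorname{Tr}(T+\Delta)^n$. The term without $\Delta$ is $G_n$. A term with word $(e_t)$ and factors $\Delta$ at the times $t\in D\neq\emptyset$ equals

$$
\Lambda^{-1/2}\oint\!\cdots\!\oint
\exp\Bigl(2\pi iN\sum_t\xi_{e_t}\tilde q_{t+1}\Bigr)
\prod_{t\in D}k_{e_t}(\tilde q_{t+1},w_t)\,dw_t .
\tag{12}
$$

In this formula $w_t\in\Gamma_{e_{t+1}}$, while $\tilde q_t=\gamma_{e_t}(w_t)$ for $t\in D$ and $\tilde q_t=\gamma_{e_t}(\tilde q_{t+1})$ otherwise. In particular $\tilde q_t\in\Omega_{e_t}$.

Write each numerator $\omega_{e_t}(\tilde q_{t+1})$ as a sum of two exponentials, labelled by $a_t\in\{0,1\}$. The total exponent becomes $2\pi iN\tilde S$, where $\tilde S$ is Eq. (4) with $\tilde q$ in place of $q$. This is an affine function of the $w_t$ with real coefficients. For consecutive diffraction times $t<t^+$, the recursion (3) for the momenta gives

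$$
\frac{\partial\tilde S}{\partial w_{t^+}}
=\gamma_{e_t}(a_t)\,g_t+\sum_{t<j<t^+}\xi_{e_j}\ell_{e_{j+1}}\cdots\ell_{e_{t^+}}
=\ell_{e_{t^+}}p_{t^+}.
\tag{13}
$$

On the rectangles $\Gamma_\sigma$ we have $|\omega_e(w)|\ge\frac12\max(1,|e^{2\pi iN_ew}|)$. On the vertical sides this holds because the exponential has positive real part, and on the horizontal sides because $H\ge1$. Hence

$$
|e^{2\pi iN_epw}/\omega_e(w)|\le2\qquad(0\le p\le1).
\tag{14}
$$

Put $y_t=\operatorname{Im}w_t$ and $Y_t=y_t-g_ty_{t^+}$. The number $\tilde q_{t+1}-w_t$ has imaginary part $-Y_t$, and it stays at distance at least $c/N$ from $\mathbb Z$. Thus

$$
|\sin\pi(\tilde q_{t+1}-w_t)|\ge c\,(N^{-2}+\sinh^2\pi Y_t)^{1/2}.
\tag{15}
$$

Also $\sum|Y_t|\ge(1-\ell_{\max})\sum|y_t|$. The integrand of Eq. (12) therefore decays exponentially in $\sum|y_t|$, uniformly in $H$, and the horizontal sides drop out as $H\to\infty$.

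On the vertical sides $w_t=b_t+\zeta_t$ with $b_t\in\{0,1\}$. There $\tilde q_{t+1}=q_{t+1}+g_t\zeta_{t^+}$, and Eq. (13) gives $\tilde S=S+\sum_{t\in D}\ell_{e_t}p_t\zeta_t$. The two sides have opposite orientations, and the sine changes sign between them. For either value of $b_t$ we therefore obtain

$$
\frac{dw_t}{2i\sin\pi(\tilde q_{t+1}-w_t)}=\frac{-dy_t}{2\sin\pi(\tilde q_{t+1}-\zeta_t)} .
$$

Since $\omega_e$ has period one, this proves Eqs. (5) and (6).

The change of variables $y\mapsto Y$ has Jacobian $1-\Lambda^{-1}\ge1-\ell_{\max}$. By Eqs. (14) and (15), each $Y_t$ integration contributes at most $C\log N$, which is the stated bound on $B$.

Under the hypothesis of Eq. (7), and for large $N$, each reciprocal sine equals $1/\sin\pi q_{t+1}+O(|\zeta_t|+|\zeta_{t^+}|)$. The factors (14) then decay like $e^{-cN|y_t|}$, with $c$ depending on the orbit. Each integration thus gives a factor $O(N^{-1})$, and each power of $\zeta$ gives another. For the leading term we move the lines to $\operatorname{Re}\zeta_t=0$ and use

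$$
\int_{-\infty}^{\infty}\frac{e^{-2\pi N_epy}}{1+e^{-2\pi N_ey}}\,dy=\frac1{2N_e\sin\pi p}.
$$

This gives Eq. (7) and completes the proof of Theorem 1.

For the purpose of quantization one wants a signal that contains no integrals. With the rectangles of choice (A), the poles of $k_e$ can come within $O(1/N)$ of the contour all along its vertical sides. Choice (B) bends the contour so that its distance from the poles grows with $|y|$, and we use it from now on. For $|y|\le1$ we then have

$$
\tfrac12\eta(1+N|y|)\le r(y)\le\tfrac1{16}(N^{-1}+|y|),\qquad \lambda-1\ge1-1/\lambda\ge c/\log N .
$$

Let $Z_\sigma$ be the union of $\mathbb C\setminus\Omega$, of $\Omega_\sigma+\mathbb Z$ and of the zeros of all the $\omega_e$. We claim that, for a sufficiently small $c_0>0$ depending only on the widths,

$$
\operatorname{dist}(w,Z_\sigma)\ge8\,d(w),\qquad 
d(w)=c_0\,\frac{N^{-1}+|\operatorname{Im}w|}{\log N}\qquad(w\in\Gamma_\sigma).
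\tag{16}
$$

For the first two sets this follows from the gaps found above. Horizontal gaps are comparable to distances because $r$ is uniformly Lipschitz, and the vertical gaps are positive constants. The zeros of $\omega_e$ are real and lie at least $1/(2N)$ from the integers. Their distance from a point of $\Gamma_\sigma$ at height $y$ is therefore at least $\max(|y|,1/(2N)-r(y))\ge c(N^{-1}+|y|)$. This proves Eq. (16). We also take $c_0$ so small that $d$ has Lipschitz constant at most $1/2$.

Cut $\Gamma_\sigma$ into consecutive arcs, giving the arc that starts at $w$ the length $d(w)$. The last arc may be shorter. The number of arcs is at most

$$
1+\frac32\oint_{\Gamma_\sigma}\frac{|dw|}{d(w)}=O(\log^2N).
$$

Replace each arc by its chord, and apply the $M$-point Gauss–Legendre rule to each chord. A *channel* $\alpha$ consists of two symbols $\sigma_\alpha,e_\alpha$ and one of the resulting nodes $w_\alpha$ for $\Gamma_{\sigma_\alpha}$. We denote the complex weight of this node by $\varpi_\alpha$. There are $J=O(M\log^2N)$ channels.

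The trajectories of length $m$ leading from channel $\alpha$ to channel $\beta$ define the $J\times J$ matrix

$$
(K_m)_{\beta\alpha}=\sum_{\substack{e_1,\dots,e_m\\ e_1=\sigma_\alpha,\ e_m=e_\beta}}
\varpi_\alpha\,k_{e_0}(q_1,w_\alpha)\prod_{t=0}^{m-1}\sqrt{\ell_{e_t}}\,e^{2\pi iN\xi_{e_t}q_{t+1}},
\tag{17}
$$

where $e_0=e_\alpha$, $q_m=\gamma_{e_m}(w_\beta)$ and $q_t=\gamma_{e_t}(q_{t+1})$ for $1\le t<m$. The corrected signal $\mathcal C_n$ is defined by the identity of power series

$$
\exp\Bigl(-\sum_{n\ge1}\frac{\mathcal C_n}{n}z^n\Bigr)
=\exp\Bigl(-\sum_{n\ge1}\frac{G_n}{n}z^n\Bigr)\,\det\Bigl(1-\sum_{m\ge1}z^mK_m\Bigr).
\tag{18}
$$

A factorization into a classical and a diffractive determinant also appears, as an approximation, in Ref. [12]. Each $\mathcal C_n$ is a finite sum of elementary terms and involves only trajectories of length at most $n$.

**Theorem 2.** *Let $0<\delta\le1$. There is a choice $M=O(\log(N/\delta))$, and hence $J=O(\log^2N\,\log(N/\delta))$, with the following property. The harmonic inversion problem*

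$$
\sum_{j=1}^{2N}v_j^{\,n}=\mathcal C_n\qquad(n=1,\dots,2N)
\tag{19}
$$

*has a unique solution up to order, and it can be labelled so that*

$$
|v_k-u_k|\le\delta\quad(k\le N),\qquad |v_k|\le\delta\quad(k>N).
\tag{20}
$$

*The infinite signal is an absolutely convergent sum $\mathcal C_n=\sum_j\mu_j^n$, and the $\mu_j$ can also be labelled so as to satisfy Eq. (20).*

No separation of the $u_k$ is assumed, and multiple eigenvalues appear as repeated frequencies. Taking $\delta=N^{-A}$ for any fixed $A>1$, one reaches an accuracy far below the mean level spacing with $O(\log^3N)$ channels.

To prove the theorem we first bound the quadrature error in the trace norm $\|\cdot\|_1$. Let $w^*$ be the starting point of an arc of $\Gamma_\sigma$. By Eq. (16), the disc $|w-w^*|\le4d(w^*)$ stays at distance at least $c/N^2$ from $Z_\sigma$. So $\Phi_{\sigma e}(w)$ is holomorphic there. For $w$ in this disc and $q\in\Omega_\sigma$,

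$$
\begin{aligned}
|e^{2\pi iN\xi_eq}\omega_e(q)|&\le2e^{\phi(q)}, &\qquad |\sin\pi(q-w)|&\ge cN^{-2},\\
|f_e(\gamma_ew)|&\le CN^2e^{\ell_e\phi(w)}\|f\|, & |\omega_e(w)|&\ge cN^{-1}e^{\ell_e\phi(w)} .
\end{aligned}
$$

The first bound uses $\xi_e+\ell_e\le1$. The third is the mean value inequality on a disc of radius $c/N^2$, on which $\phi$ varies by $O(1)$, together with $\phi(\gamma_ew)=\ell_e\phi(w)$. The second and fourth follow from the distance to the zeros. The exponential factors cancel, and we obtain $\|\Phi_{\sigma e}(w)\|_1\le CN^5$.

Replacing the arc by its chord does not change the integral. On the chord, the Taylor polynomial of $\Phi_{\sigma e}$ about $w^*$ of degree $2M-1$ has error at most $CN^5\,16^{-M}$. The Gauss–Legendre rule integrates this polynomial exactly, and the moduli of its weights add up to the length of the chord. The total length of the chords is bounded, so

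$$
\Delta_M=\sum_\alpha\varpi_\alpha\Phi_{\sigma_\alpha e_\alpha}(w_\alpha)=\Delta+E,\qquad \|E\|_1\le CN^5\,16^{-M}.
\tag{21}
$$

We also need a bound on $Q=\|V\|\,\|\iota\|$. Every $f\in\mathcal P_N$ satisfies $|f(q)|\le\sqrt N\,\|f\|e^{\phi(q)}$, so $\|\iota\|\le C\sqrt N$. The grid points $\gamma_e(x_m)$ lie at distance at least $c/N$ from $\partial\Omega_e$, so $|f_e(\gamma_ex_m)|\le CN\|f\|$ for $f\in\mathcal H$. The unitarity of (1) then gives $\|V\|\le CN$. Since $V\iota=U$, we have $1\le Q\le CN^{3/2}$. Put

$$
\rho=\frac{\delta}{4N},\qquad R=\frac{100}{\rho},
$$

and choose $M=O(\log(N/\delta))$ so that $\|E\|_1\le1/(8QR)$.

Next we identify the signal. We use the standard algebra of trace class determinants, Lidskii's theorem, and the bounds $1-\|X\|_1\le|\det(1-X)|\le e^{\|X\|_1}$ [17]. Write $\Delta_M=\mathsf A\mathsf B$, where $\mathsf B:\mathcal H\to\mathbb C^J$ is given by $(\mathsf Bf)_\beta=f_{e_\beta}(\gamma_{e_\beta}w_\beta)$. Equation (17) says that $K_m=\mathsf BT^{m-1}\mathsf A$. For small $z$, the right-hand side of Eq. (18) therefore equals

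$$
\det(1-zT)\,\det\bigl(1-z\mathsf B(1-zT)^{-1}\mathsf A\bigr)=\det\bigl(1-z(T+\Delta_M)\bigr)=P_1(z),
$$

where

$$
P_\tau(z)=\det\bigl(1-z(\hat U+\tau E)\bigr),\qquad 0\le\tau\le1 .
$$

Thus $\mathcal C_n=\sum_j\mu_j^n$, where the $\mu_j$ are the inverse zeros of the entire function $P_1$. By Newton's identities, Eq. (19) holds if and only if $\prod_j(1-zv_j)$ is the Taylor polynomial $\Pi(z)$ of $P_1$ of degree $2N$. This proves existence and uniqueness.

It remains to locate the zeros. For $|z|\le R$, the factorization $\hat U=\iota V$ gives

$$
P_\tau(z)=\det(1-z\tau E)\,\det\bigl(1-zU-z^2X_\tau(z)\bigr),\qquad 
X_\tau(z)=\tau VE(1-z\tau E)^{-1}\iota .
\tag{22}
$$

The first determinant has modulus between $7/8$ and $2$. The second is of size $N\times N$, and $\|X_\tau\|\le2Q\|E\|_1\le1/(4R)$. Hence $|P_1|\le2(2R)^N$ on $|z|=R$. Cauchy's estimates for the Taylor coefficients give

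$$
|P_1(z)-\Pi(z)|\le2\,(2|z|^2/R)^N\qquad(|z|\le R/2).
\tag{23}
$$

Because $U$ is unitary, the singular values of $1-zU$ are the numbers $|z-\bar u_k|$. Adding $z^2X_\tau$ changes each of them by at most $|z|^2/(4R)$. Consider the set

$$
\mathcal S=\{z:\ |z|\le R/32,\ |z-\bar u_k|\ge\rho\ \text{ for all }k\}.
$$

On $\mathcal S$, Eqs. (22) and (23) give

$$
\begin{aligned}
|P_\tau|&\ge\tfrac78(\rho/2)^N>2(8/R)^N\ge|P_1-\Pi| &&(|z|\le2),\\
|P_\tau|&\ge\tfrac78(|z|/4)^N>2(|z|/16)^N\ge|P_1-\Pi| &&(2\le|z|\le R/32).
\end{aligned}
$$

Deform $P_0=\det(1-zU)$ into $P_1$ through the $P_\tau$, and then deform $P_1$ linearly into $\Pi$. No zero enters $\mathcal S$ during this deformation. By the argument principle, $P_1$ and $\Pi$ each have exactly $N$ zeros in $|z|\le R/32$. Moreover, each connected component of the union of the discs $|z-\bar u_k|<\rho$ contains as many of these zeros as it contains points $\bar u_k$.

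A component has diameter at most $2N\rho=\delta/2$. The zeros can therefore be labelled so that $|z_k-\bar u_k|\le\delta/2$. Since $|z_k|\ge1-\rho\ge7/8$,

$$
|z_k^{-1}-u_k|=\frac{|z_k-\bar u_k|}{|z_k|}\le\delta .
$$

All remaining frequencies have modulus less than $32/R\le\delta$. This completes the proof of Theorem 2.

As an example we take the map with two equal strips studied in Ref. [3] and evaluate Eq. (6) for $n=1$. Put

$$
\mathcal I_1=\int_0^\infty\frac{\tanh(\pi Ny/2)}{\sinh(\pi y/2)}\,dy,\qquad 
\mathcal I_2=\int_0^\infty\frac{dy}{\cosh(\pi Ny/2)\cosh(\pi y/2)} .
$$

The fixed point in the left strip contributes $\sqrt2$. For the four diffractive orbits with the same symbol we let $\zeta$ approach the imaginary axis from the left. For $b=0$ the reciprocal sine then tends to $i/\sinh(\pi y/2)$, taken as a principal value, plus a point mass of weight $2$ at $y=0$. The results are:

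| corner $(b,a)$ | action $S$ | amplitude $B$ |
|---|---|---|
| $(0,0)$ | $0$ | $-2^{-3/2}(1+i\mathcal I_1)$ |
| $(1,0)$ | $0$ | $-2^{-3/2}$ |
| $(0,1)$ | $0$ | $-2^{-3/2}$ |
| $(1,1)$ | $1/4$ | $-2^{-3/2}\,\mathcal I_2$ |

The right strip contributes the same total by the reflection symmetry of the map. Hence

$$
\operatorname{Tr}U=2^{-1/2}\bigl(1-i\,\mathcal I_1-i^N\mathcal I_2\bigr).
\tag{24}
$$

For $N=2$ we have $\mathcal I_1=\sqrt2$ and $\mathcal I_2=\sqrt2-1$. This gives $\operatorname{Tr}U=1-i$, in agreement with Eq. (1). For large $N$ we have $\mathcal I_1=(2/\pi)\log N+O(1)$ and $\mathcal I_2=O(1/N)$. We thus recover the logarithm and the real constant found in Refs. [7,8]. In Ref. [8] the constant term required the summation of an infinite family of Poisson integrals. Here the exact trace comes from four diffractive orbits per symbol.

The example also shows that the correction is necessary. If Eq. (19) is solved with $G_n$ in place of $\mathcal C_n$, then $\sum_jv_j=G_1=2\sqrt2$. The bounds (20) would force

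$$
2N\delta\ \ge\ |G_1-\operatorname{Tr}U|=\frac{\sqrt2}{\pi}\log N+O(1).
$$

With the uncorrected signal, $\delta$ must therefore exceed the mean level spacing by a factor of order $\log N$. With the corrected signal it can be any power of $1/N$.

The matrices (17) are sums over the same symbol strings as Gutzwiller's formula. For $\delta=N^{-A}$, the correction multiplies the number of terms by a power of $\log N$. Enumerating the strings still takes time exponential in $N$, so the method is not meant to compete with diagonalization of $U$. Theorem 2 also assumes that Eqs. (17)–(19) are evaluated without rounding. We report no numerical calculations, and we do not claim that the number of channels is optimal.

In conclusion, the semiclassical error of the baker's maps (1) is accounted for exactly by diffraction at corners. Adding finitely many diffractive orbits per period turns Gutzwiller's sum into the quantum trace, for all times and all dimensions. A polylogarithmic number of diffraction channels suffices for harmonic inversion of a signal of length $2N$ to return every quantum eigenvalue with an error smaller than any given power of Planck's constant.
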